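\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bE}{{\bf E}}
\newcommand{\bB}{{\bf B}}
\newcommand{\bX}{{\bf X}}
\newcommand{\bw}{{\bf w}}
\newcommand{\bbm}{{\bf m}}
\newcommand{\Ss}{\mathcal S}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\acc}{\mathrm{acc}}
\newcommand{\er}{\hfill$\Diamond$}
\newcommand{\sembeds}{\stackrel{s}{\hookrightarrow}}

\title{Staircases in Hirzebruch surfaces via B\'ezout's theorem}
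\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bertozzi, Holm, Maw, McDuff, Mwakyoma, Pires and Weiler found three sequences of intervals of parameters $b$ for which the ellipsoid embedding function of the Hirzebruch surface $H_b$ has no infinite staircase. They produced staircases at the ends of these intervals, and showed that $H_{1/5}$ has none. We give a short proof of all these results. The class of the symplectic form is written as a positive combination of two algebraic curves, a nodal anticanonical curve and a curve in the blocking class. B\'ezout's inequality at the node then bounds all obstructions at once. This removes the Cremona reduction of the steps and, for every staircase but one, the search for competing classes. It also shows that all of the steps are visible, and not only the sufficiently late ones.
\end{abstract}

\maketitle
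\tableofcontents

\section{Introduction}

\subsection{Overview of results}\label{ss:overv}

For $0\le b<1$, let $H_b$ be the one-point blowup of $\CP^2$ in which a line has area $1$ and the exceptional sphere has area $b$. Its {\bf ellipsoid embedding function} is
\[
c_{H_b}(z):=\inf\bigl\{\rho \ \big|\ E(1,z)\sembeds \rho H_b\bigr\},\qquad z\ge1,
\]
where $E(1,z)=\{\pi|\zeta_1|^2+\pi|\zeta_2|^2/z<1\}\subset\C^2$, and $\rho H_b$ is $H_b$ with its form multiplied by $\rho$. This function is continuous and nondecreasing, and is at least the {\bf volume constraint} $V_b(z):=\sqrt{z/(1-b^2)}$. One says that $H_b$ has a {\bf staircase} if the graph of $c_{H_b}$ has infinitely many nonsmooth points above that of $V_b$.

The first staircase, at $b=0$, is due to McDuff and Schlenk \cite{MS}. Cristofaro-Gardiner, Holm, Mandini and Pires \cite{CHMP} found one at $b=1/3$. They also proved that the nonsmooth points of any staircase in $H_b$ converge to the solution $z=\acc(b)>1$ of
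\begin{equation}\label{eq:acc}
\frac{(1+z)^2}{z}=\frac{(3-b)^2}{1-b^2},
\end{equation}
and that $H_b$ must then be {\bf unobstructed}, meaning that $c_{H_b}(\acc(b))=V_b(\acc(b))$. The function $\acc$ decreases on $[0,1/3]$ and increases on $[1/3,1)$.

Our aim is to give a simple proof of the main results of Bertozzi et al.\ \cite[\S1.1, \S3.1]{BHM}. These concern integer tuples $\bE=(d,m,p,q)$ with
\begin{equation}\label{eq:dioph}
3d-m=p+q,\qquad d^2-m^2=pq-1.
\end{equation}
When $p\ge q\ge1$ are coprime, such a tuple is a {\bf quasi-perfect} class with {\bf center} $p/q$. It is {\bf perfect} if it is represented by an exceptional sphere, and it then gives an obstruction $\mu_{\bE,b}\le c_{H_b}$; see \S\ref{ss:exc}. A perfect class is {\bf live} at $z$ if $c_{H_b}(z)=\mu_{\bE,b}(z)>V_b(z)$, and it {\bf blocks} $b$ if $\mu_{\bE,b}(\acc(b))>V_b(\acc(b))$.

The three families of blocking classes are
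\begin{align*}
\bB^U_n&=(n+3,\ n+2,\ 2n+6,\ 1), && n\ge0,\\
\bB^L_n&=(5n,\ n-1,\ 12n+1,\ 2n), && n\ge1,\\
\bB^E_n&=(5n+15,\ n+4,\ 12n+35,\ 2n+6), && n\ge0.
\end{align*}
The same formulas define auxiliary tuples for the other integers $n$. To each class $\bB=(d_B,m_B,p_B,q_B)$ in this list we attach two sequences $\Ss_\ell,\Ss_u$ of tuples $\bE_k=(d_k,m_k,p_k,q_k)$. They are defined by
\begin{equation}\label{eq:recur}
\bE_{k+1}=t\,\bE_k-\bE_{k-1},\qquad t:=2n+3=|d_B-3m_B|,
\end{equation}
and the initial values in the following table.
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|l}
 &\bE_{-1}&\bE_0&\text{center } a_k=p_k/q_k\\ \hline
\Ss^U_{\ell,n}&(1,1,1,1)&\bB^U_{n-1}&\ga_k\\
\Ss^U_{u,n}&(-2,0,-5,-1)&\bB^U_{n+1}&[2n+7;\ga_{k-1}]\\
\Ss^L_{\ell,n}&(2,0,5,1)&\bB^L_{n+1}&[6;2n+1,\ga_{k-1}]\\
\Ss^L_{u,n}&(-13,-5,-29,-5)&\bB^L_{n-1}&[6;2n-1,2n+1,\ga_{k-2}]\\
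\Ss^E_{\ell,n}&(2,0,5,1)&\bB^E_{n-1}&[5;1,2n+4,2n+1,\ga_{k-2}]\\
\Ss^E_{u,n}&(-13,-5,-29,-5)&\bB^E_{n+1}&[5;1,2n+6,\ga_{k-1}]
\end{array}
\end{equation}
The last column lists continued fractions, and applies when the index of $\ga$ is nonnegative. With braces denoting repetition,
\[
\ga_{2j}:=[\{2n+5,2n+1\}^j,2n+4],\qquad \ga_{2j+1}:=[\{2n+5,2n+1\}^j,2n+5,2n+2].
\]
Replacing $\ga_j$ by $\ga_\infty:=[\{2n+5,2n+1\}^\infty]$ in that column gives two quadratic irrationals for each $\bB$, which we call $\al_\ell$ and $\al_u$. The {\bf steps} of a sequence are the $\bE_k$ with $k\ge0$, except that in $\Ss^L_{u,1}$ we omit $\bE_0=(0,-1,1,0)$.

\begin{thm}\label{thm:block}
Let $\bB$ be one of the classes above, and let $J_\bB$ be the set of $b$ that lie on the same side of $1/3$ as $m_B/d_B$ and satisfy $\al_\ell<\acc(b)<\al_u$.
\begin{itemize}
\item[\rm(i)] The class $\bB$ is perfect and blocks every $b$ in the interval $J_\bB$, so that none of these $H_b$ has a staircase. Its center lies in $\acc(J_\bB)=(\al_\ell,\al_u)$, so $\bB$ is center-blocking in the sense of \cite{BHM}. Both endpoints of $J_\bB$ are unobstructed.
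\item[\rm(ii)] The intervals $J_\bB$ are disjoint. As $n$ grows, those of type $U$ increase to $1$ in $(1/3,1)$, those of type $L$ increase to $1/5$ in $(0,1/5)$, and those of type $E$ decrease to $1/5$ in $(1/5,1/3)$.
\item[\rm(iii)] For $\bB=\bB^U_n$ and $\si:=(2n+1)(2n+5)$ we have
\begin{gather*}
J_\bB=\Bigl(\frac{\sqrt\si-1}{\sqrt\si+1},\ \frac{n+3}{3n+7-\sqrt\si}\Bigr),\\
\al_\ell=\frac{\si+(2n+3)\sqrt\si}{2(2n+1)},\qquad \al_u=6+\frac{\si+(2n+3)\sqrt\si}{2(2n+5)}.
\end{gather*}
\end{itemize}
\end{thm}

\begin{thm}\label{thm:stair}
Let $\bB$ be as above, let $\bullet\in\{\ell,u\}$, and let $b$ be the endpoint of $J_\bB$ with $\acc(b)=\al_\bullet$. Then $\Ss_\bullet$ is a staircase for $H_b$. More precisely:
\begin{itemize}
\item[\rm(i)] Every step $\bE_k$ is perfect and is live at its center $a_k$, and for $z$ near $a_k$
\[
c_{H_b}(z)=\frac{\min(p_k,q_kz)}{d_k-m_kb}.
\]
\item[\rm(ii)] The centers are as in \eqref{eq:table}. They increase to $\al_\ell$ in $\Ss_\ell$ and decrease to $\al_u$ in $\Ss_u$, and $m_k/d_k\to b$.
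\item[\rm(iii)] The steps satisfy $(d_B-3m_B)d_k=\min(p_Bq_k,q_Bp_k)-m_B(p_k+q_k)$, as well as $\bE_{k+2}=(\si+2)\bE_k-\bE_{k-2}$.
\end{itemize}
\end{thm}

The even and odd terms of $\Ss_\bullet$ contain the two interwoven sequences of \cite{BHM}, and (iii) gives the linear relation and the recursion stated there. The last theorem of \cite{BHM} shows that an unobstructed $H_b$ need not have a staircase. We prove it in the following explicit form.

\begin{thm}\label{thm:15}
We have $c_{H_{1/5}}(z)=5/2$ on $[5,6]$ and $c_{H_{1/5}}(z)=5(z+6)/24$ on $[6,7]$. Since $\acc(1/5)=6$ and $V_{1/5}(6)=5/2$, the manifold $H_{1/5}$ is unobstructed and has no staircase.
\end{thm}

The proof in \cite{BHM} has two laborious parts. Each family of steps is shown to be perfect by Cremona reduction. The late steps are then shown to be live by estimates for $m_k/d_k$, followed by a case analysis that excludes overshadowing classes. The value $b=1/5$ needs a separate lattice point count. Magill and McDuff \cite{MM} organized this argument by means of symmetries. The recursion \eqref{eq:recur} and its initial values come from their work; see also \cite{MMW}. Later papers obtain perfect classes from almost toric fibrations \cite{M1,MMW,MSi1,M2} or from mutations of toric models \cite{MSi2}. Magill \cite{M2} also obtains ascending staircases from almost toric fibrations, by a method that does not cover descending ones. These papers go well beyond \cite{BHM}, and include a classification of all staircases in the $H_b$ \cite{MMW,MPW}, which we do not address.

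Here is our argument. Let $N$ be a nodal anticanonical curve, and let $B$ be a curve in the blocking class with its cusp at the node. At either end of $J_\bB$, the class of the symplectic form is that of a divisor
\[
\Delta=xN+yB,\qquad x,y>0.
\]
B\'ezout's inequality at the node bounds the obstruction from every curve other than $N$ and $B$ by $z/\bigl(x(1+z)+y\min(p_B,q_Bz)\bigr)$. The linear relations satisfied by the steps say exactly that their corners lie on the graph of this function. So a step is live as soon as it beats the two curves $N$ and $B$, and this is a short computation. The same inequality, together with the Hodge index theorem, shows that the steps are perfect. For the single staircase $\Ss^U_{u,0}$ the steps do not beat $N$, and there we use a short form of the intersection argument of \cite{BHM}.

Several ingredients are borrowed. Orevkov \cite{Or} constructed cuspidal curves at the node of a cubic, and McDuff and Siegel \cite{MSi1,MSi2} developed this idea for del Pezzo surfaces. That a single curve can control a monomial valuation is a standard principle for Seshadri constants; see Dumnicki, Harbourne, K\"uronya, Ro\'e and Szemberg \cite{DHKRS}, and also \cite[\S6]{LXZ}. Evans \cite{Ev} used it to construct ellipsoids in $\CP^2$, and Proposition~\ref{prop:upper} is a version of that principle. The use of Riemann--Roch to compare symplectic obstructions with divisors is also familiar; see \cite{W}. What appears to be new is the use of the divisor $xN+yB$ for a whole staircase, and the argument for Proposition~\ref{prop:adj}.

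\subsection{Organization of the paper}

In \S\ref{sec:obstr} we recall two standard facts about exceptional spheres, and prove our two tools, Propositions~\ref{prop:upper} and~\ref{prop:adj}. In \S\ref{sec:stairs} we apply them to the six sequences simultaneously, and then treat $b=1/5$. No result of \cite{BHM} is used. The theorem of \cite{CHMP} quoted above serves only to deduce the statements that certain $H_b$ have no staircase.

\section{Embedding obstructions and algebraic curves}\label{sec:obstr}

\subsection{Exceptional spheres}\label{ss:exc}

For real $s,s'\ge0$ define a sequence $W(s,s')=W(s',s)$ by the Euclidean algorithm: $W(s,0)$ is empty, and $W(s,s')=\bigl(s',W(s-s',s')\bigr)$ if $s\ge s'>0$. The {\bf weight expansion} of $z\ge1$ is $\bw(z)=(w_1,w_2,\dots):=W(z,1)$, padded with zeros. Its entries are continuous in $z$, and $\bw(z)\cdot\bw(z)=z$. For coprime $p,q$ the entries of $W(p,q)$ have sum $p+q-1$; see \cite[\S1.2]{MS}.

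A class $\bE=(d,m;\bbm):=dL-mE_0-\sum_{i\ge1} m_iE_i$ in a blowup of $\CP^2$ is {\bf Diophantine} if $\bE\cdot\bE=-1$ and $c_1(\bE)=1$. It is {\bf exceptional} if it is moreover represented by an embedded symplectic sphere, for some (equivalently, any) form with the standard canonical class. We consider only classes with $d>0$. For an exceptional class we then have $0\le m\le d$ and $m_i\ge0$, and we put
\[
\mu_{\bE,b}(z):=\frac{\bbm\cdot\bw(z)}{d-mb}.
\]
A quasi-perfect tuple $(d,m,p,q)$ stands for the class $(d,m;W(p,q))$. By \eqref{eq:dioph} this class is Diophantine and has $d>0$. It is perfect if it is exceptional.

We need the following facts, which are the usual starting point of the subject; see \cite{Mc,LL}, \cite[\S1.2]{MS} and \cite[\S2]{CHMP}.
\begin{itemize}
\item[(A)] $c_{H_b}(z)$ is the supremum of $V_b(z)$ and the numbers $\mu_{\bE,b}(z)$, for $\bE$ exceptional.
\item[(B)] Distinct exceptional classes have nonnegative intersection number, and the set of exceptional classes is invariant under permutations of the $m_i$.
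\end{itemize}
The Cauchy--Schwarz inequality gives $(\bbm\cdot\bw(z))^2\le z(d^2-m^2+1)$, which rearranges to
\begin{equation}\label{eq:CS}
\Bigl(\frac{\mu_{\bE,b}(z)}{V_b(z)}\Bigr)^2\le 1+\frac{1-b^2-(db-m)^2}{(d-mb)^2}.
\end{equation}
Equality holds at the center of a perfect class. The next lemma is routine; compare \cite[\S2.1]{BHM}.

\begin{lemm}\label{lem:corner}
Let $\bE=(d,m,p,q)$ be perfect, with center $a$.
\begin{itemize}
\item[\rm(i)] We have $\mu_{\bE,b}(z)\ge\min(p,qz)/(d-mb)$, with equality for $z$ near $a$.
\item[\rm(ii)] If $b$ is irrational and $\bE$ is live at $a$, then $c_{H_b}=\mu_{\bE,b}$ near $a$.
\end{itemize}
\end{lemm}

\begin{proof}
We show by induction on $p+q$ that $W(p,q)\cdot W(s,s')\ge\min(ps',qs)$ for all $s,s'>0$, with equality if $s/s'$ is near $p/q$. For $p=q=1$ the two sides agree. Otherwise we may assume by symmetry that $p>q$. If $s\le s'$, the first term of the product is already $qs$. If $s>s'$, the product is $qs'+W(p-q,q)\cdot W(s-s',s')$, and the inductive hypothesis applies. This proves (i).

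For (ii), let $\bE'=(d',m';\bbm')$ be exceptional with $\mu_{\bE',b}(a)=\mu_{\bE,b}(a)$. Since $b$ is irrational, $(d',m',\bbm'\cdot\bw(a))=r(d,m,p)$ for some $r>0$. Then $\bE\cdot\bE'=r(d^2-m^2-pq)<0$, so $\bE'=\bE$ by (B). Now choose $\eps>0$ with $\mu_{\bE,b}>(1+\eps)V_b$ near $a$. By \eqref{eq:CS}, the classes that exceed $(1+\eps)V_b$ somewhere have bounded degree. In (A) we may assume that $\bbm'$ is nonincreasing, which leaves finitely many of them. Those other than $\bE$ are strictly below $\mu_{\bE,b}$ at $a$, and hence near $a$.
\end{proof}

\subsection{Upper bounds from effective divisors}\label{ss:upper}

Let $H$ be the complex blowup of $\CP^2$ at a point. Fix $o\in H$ and holomorphic coordinates $(\xi,\eta)$ centered at $o$. For $z>0$ the {\bf monomial valuation} $v_z$ is defined by
\[
v_z\Bigl(\sum f_{rs}\,\xi^r\eta^s\Bigr):=\min\{r+sz\mid f_{rs}\ne0\}.
\]
For a curve $C$, let $v_z(C)$ be the valuation of a local equation. Extend this linearly to divisors with real coefficients, and put
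\[
\langle C,C'\rangle_z:=C\cdot C'-\frac{v_z(C)\,v_z(C')}{z}.
\]
A branch $\Gamma$ of a curve at $o$ has {\bf type} $(i,j)$ if $\xi$ and $\eta$ vanish on it to orders $i$ and $j$, one of which may be infinite. Its equation then restricts to the $\xi$-axis with order $j$, and to the $\eta$-axis with order $i$. Therefore
\begin{equation}\label{eq:branch}
v_z(\Gamma)\le\min(j,iz).
\end{equation}

\begin{lemm}\label{lem:bezout}
If $C,C'$ are effective and have no common component, then $\langle C,C'\rangle_z\ge0$.
\end{lemm}

\begin{proof}
On a branch $\Gamma$ of type $(i,j)$, the monomial $\xi^r\eta^s$ vanishes to order at least $(r+sz)\min(i,j/z)$. By \eqref{eq:branch}, the local intersection number of $\Gamma$ with a curve $C'$ is thus at least $v_z(\Gamma)v_z(C')/z$. Now sum over the branches of $C$ at $o$.
\end{proof}

\begin{lemm}\label{lem:RR}
Let $z\ge1$ be rational and let $\bE=(d,m;\bbm)$ be Diophantine. Then there is an effective integral divisor $C$ on $H$, of class $dL-mE_0$, with $v_z(C)\ge\bbm\cdot\bw(z)$.
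\end{lemm}

\begin{proof}
We blow up points $o_1=o,o_2,\dots$ as follows. Suppose that $v_z$ is monomial at $o_i$, in coordinates $(\xi_i,\eta_i)$ of weights $(s,s')$, and blow up $o_i$. If $s<s'$, let $o_{i+1}$ be the origin of the chart $(\xi_i,\eta_i/\xi_i)$, where $v_z$ is monomial with weights $(s,s'-s)$. If $s>s'$, do the same with the coordinates interchanged. If $s=s'$, stop. This is the Euclidean algorithm, so the total transform $E_i$ of the $i$th exceptional curve has $v_z(E_i)=\min(s,s')=w_i$. If $\bbm$ is longer than $\bw(z)$, blow up some further points away from $o$; for these $v_z(E_i)=0$.

Let $\pi:Y\to H$ be the resulting surface. On $Y$ the class $\bE$ has holomorphic Euler characteristic $1+\frac12(\bE\cdot\bE+c_1(\bE))=1$. Also $h^2(\bE)=h^0(K_Y-\bE)=0$, because $(K_Y-\bE)\cdot L<0$. So $\bE$ contains an effective divisor. It has the form $\pi^*C-\sum m_iE_i$, where $C$ is its image in $H$, and its valuation $v_z(C)-\sum m_iw_i$ is nonnegative.
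\end{proof}

\begin{prop}\label{prop:upper}
Let $z\ge1$ be rational, and let $\Delta$ be an effective real divisor of class $L-bE_0$, where $0<b<1$. Suppose that $\rho\,v_z(\Delta)\ge z$, and that
\begin{equation}\label{eq:test}
\rho\,\Delta\cdot C\ge v_z(C)
\end{equation}
for each component $C$ of $\Delta$. Then $c_{H_b}(z)\le\rho$.
\end{prop}

\begin{proof}
If $C$ is any other irreducible curve, then $\Delta\cdot C\ge v_z(\Delta)v_z(C)/z\ge v_z(C)/\rho$ by Lemma~\ref{lem:bezout}. So \eqref{eq:test} holds for all effective $C$. With $C$ as in Lemma~\ref{lem:RR}, it gives $\mu_{\bE,b}(z)\le\rho$ for every exceptional $\bE$. With $C=\Delta$, it gives $\rho(1-b^2)\ge z/\rho$, that is, $V_b(z)\le\rho$. Now apply (A).
\end{proof}

\subsection{Perfect classes at a node}\label{ss:node}

Let $N\subset H$ be the proper transform of an irreducible nodal cubic that passes smoothly through the blown-up point. Its class $3L-E_0$ is ample. Until \S\ref{ss:15}, we take $o$ to be the node and choose the coordinates so that $N=\{\xi\eta=0\}$. Thus $v_z(N)=1+z$.

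Let $\bE=(d,m,p,q)$ be quasi-perfect with center $a$. By Lemma~\ref{lem:RR} there is an effective divisor $C$ of class $dL-mE_0$ with $v_a(C)\ge p$.

\begin{defn}
We say that $C$ {\bf realizes} $\bE$ if $N$ is not a component of $C$.
\end{defn}

\begin{lemm}\label{lem:real}
If $C$ realizes $\bE$, then $C$ is an irreducible curve, $v_z(C)=\min(p,qz)$ for all $z>0$, and $\bE$ is perfect.
\end{lemm}

\begin{proof}
Let $(i_\nu,j_\nu)$ be the types of the branches of $C$ at $o$, listed with multiplicity. Then
\[
p\le\sum_\nu\min(j_\nu,ai_\nu),\qquad \sum_\nu(i_\nu+j_\nu)\le C\cdot N=p+q,
\]
where the first inequality comes from \eqref{eq:branch}. It implies that $\sum j_\nu\ge p$ and $\sum i_\nu\ge q$, so equality holds throughout. Hence $C$ meets $N$ only at $o$, and $j_\nu=ai_\nu$ for all $\nu$. As $p$ and $q$ are coprime, there is just one branch, of type $(q,p)$. Every component of $C$ meets the ample curve $N$, so $C$ is reduced and irreducible.

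Each monomial $\xi^r\eta^s$ in the equation of $C$ has $r/p+s/q\ge1$. This gives $v_z(C)\ge\min(p,qz)$, and \eqref{eq:branch} gives the reverse inequality.

Finally, perform the blowups of Lemma~\ref{lem:RR} with $z=a$. The type of the branch changes by the same rule as the weights, so its multiplicity at $o_i$ is $qw_i$. The proper transform of $C$ is therefore an irreducible curve of class $\bE$. By adjunction it is a smooth sphere, and it is symplectic for a K\"ahler form.
\end{proof}

Suppose now that a curve $B$ realizes $\bB=(d_B,m_B,p_B,q_B)$, and write $a_B=p_B/q_B$. Then
\begin{equation}\label{eq:NB}
\langle N,B\rangle_z=p_B+q_B-(1+1/z)\min(p_B,q_Bz)>0\qquad\text{for } z\ne a_B.
\end{equation}
Borrowing a term from \cite{MMW}, we call a quasi-perfect class $\bE=(d,m,p,q)$ {\bf adjacent} to $\bB$ if $p/q\ne a_B$ and
\[
dd_B-mm_B=\min(pq_B,qp_B).
\]

\begin{prop}\label{prop:adj}
If $\bB$ is realized and $d_B\ne3m_B$, then every quasi-perfect class $\bE$ adjacent to $\bB$ is realized, and hence perfect.
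\end{prop}

\begin{proof}
Let $a=p/q$. Send each divisor to the point $(d,m,v_a)\in\R^3$ given by its class and valuation. Then $\langle\,,\rangle:=\langle\,,\rangle_a$ becomes the form $dd'-mm'-vv'/a$, of signature $(1,2)$. By \eqref{eq:dioph} and adjacency, the vector $e=(d,m,p)$ satisfies
\[
\langle e,e\rangle=-1,\qquad\langle e,N\rangle=\langle e,B\rangle=0.
\]
Since $d_B\ne3m_B$, the vectors $N$ and $B$ are independent. So they span $e^\perp$, which has signature $(1,1)$, and therefore
\begin{equation}\label{eq:hodge}
\langle N,N\rangle\langle B,B\rangle<\langle N,B\rangle^2.
\end{equation}

Take $C$ effective, of class $dL-mE_0$, with $v_a(C)\ge p$. Comparing with $e$, we see that $\langle C,N\rangle\le0$ and $\langle C,B\rangle\le0$. Write $C=jN+iB+C'$, where $C'$ is effective and contains neither $N$ nor $B$. By Lemma~\ref{lem:bezout}, $C'$ pairs nonnegatively with both, so
\[
i\langle N,B\rangle\le-j\langle N,N\rangle,\qquad j\langle N,B\rangle\le-i\langle B,B\rangle.
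\]
Suppose that $j>0$. Then $i>0$, by \eqref{eq:NB} and the second inequality. Multiplying the two inequalities now contradicts \eqref{eq:hodge}. Hence $j=0$.
\end{proof}

\section{The staircases and the blocked intervals}\label{sec:stairs}

Fix one of the classes $\bB$ and one of its two sequences $\Ss_\bullet$, and write $\al:=\al_\bullet$. The proof of Theorems~\ref{thm:block} and~\ref{thm:stair} has four steps.
\begin{itemize}
\item {\bf Step 1:} Show that $\bB$ and all the steps are realized (\S\ref{ss:steps}).
\item {\bf Step 2:} Find the limiting parameter $b$ and the divisor $\Delta=xN+yB$ (\S\ref{ss:live}).
\item {\bf Step 3:} Check \eqref{eq:test} for $N$ and $B$, so that the steps are live (\S\ref{ss:live}).
\item {\bf Step 4:} Identify the blocked interval by concavity (\S\ref{ss:block}).
\end{itemize}

\subsection{The steps are perfect}\label{ss:steps}

Define a bilinear form on tuples by
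\[
\chi(\bE,\bE'):=
\begin{cases}
dd'-mm'-pq'&\text{if }\bullet=\ell,\\
dd'-mm'-qp'&\text{if }\bullet=u.
\end{cases}
\]

\begin{lemm}\label{lem:chi}
For $k\ge-1$ we have $3d_k-m_k=p_k+q_k$ and
\[
\chi(\bE_k,\bE_k)=-1,\quad\chi(\bE_k,\bE_{k+1})=0,\quad\chi(\bE_{k+1},\bE_k)=-t,\quad\chi(\bE_k,\bB)=0.
\]
\end{lemm}

\begin{proof}
The tuples $\bE_{-1}$ and $\bB_j$ satisfy \eqref{eq:dioph}. In each row of \eqref{eq:table} we have $\bE_0=\bB_{n+\eps}$ with $\eps=\pm1$, and substitution gives, for all $j$,
\[
\chi(\bE_{-1},\bB_j)=0,\qquad\chi(\bB_{j+\eps},\bB_j)=0,\qquad\chi(\bB_{j+\eps},\bE_{-1})=-(2j+3).
\]
This gives all the identities that involve only $\bE_{-1},\bE_0$ and $\bB$. The linear ones are preserved by \eqref{eq:recur}. For the others, induction gives $\chi(\bE_k,\bE_{k+1})=-t+t=0$ and $\chi(\bE_{k+1},\bE_k)=-t-0$, and then $\chi(\bE_{k+1},\bE_{k+1})=-\chi(\bE_{k-1},\bE_{k+1})=-1$.
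\end{proof}

Subtracting the two middle identities, we get
\begin{equation}\label{eq:det}
p_{k+1}q_k-p_kq_{k+1}=t\ \text{ in }\Ss_\ell,\qquad p_kq_{k+1}-p_{k+1}q_k=t\ \text{ in }\Ss_u.
\end{equation}

\begin{lemm}\label{lem:centers}
The steps are quasi-perfect, with centers as in \eqref{eq:table}. In $\Ss_\ell$ the centers increase to $\al_\ell<a_B$, and in $\Ss_u$ they decrease to $\al_u>a_B$. In every $\Ss_u$ other than $\Ss^U_{u,0}$ they are at most $t^2-3$.
\end{lemm}

\begin{proof}
Let $(g_k,h_k)$ be the pairs $(p_k,q_k)$ of $\Ss^U_{\ell,n}$. For $k=-1,0,1,2$ they are
\[
(1,1),\quad(t+1,1),\quad(t^2+t-1,\,t-1),\quad(t^3+t^2-2t-1,\,t^2-t-1).
\]
The unimodular map $(g,h)\mapsto\bigl((t^2-3)g+(t+2)h,\ (t-2)g+h\bigr)$ acts on slopes by $z\mapsto[2n+5;2n+1,z]$. It takes the first two pairs to the last two, and hence takes each $(g_k,h_k)$ to $(g_{k+2},h_{k+2})$. So these pairs are positive and coprime, and $g_k/h_k=\ga_k$ for $k\ge0$.

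The pairs of $\Ss^U_{u,n}$ are $\bigl((t+4)g_{k-1}+h_{k-1},\,g_{k-1}\bigr)$, since this holds for $k=0,1$. Thus in the family $U$ we have
\[
2n+4\le a_k<2n+6\ \text{ in }\Ss_\ell,\qquad 2n+7<a_k\le 2n+8\ \text{ in }\Ss_u,
\]
and $a_k>2n+5$ for $k\ge1$.

The other families are obtained by the unimodular maps
\[
\Psi(p,q)=(6p-35q,\ p-6q),\qquad Sh(p,q)=(6p-q,\ p)
\]
of \cite{BHM}, as one checks on the initial values. On pairs $(p,q)$, the map $\Psi$ takes $\bB^U_n,\Ss^U_{\ell,n},\Ss^U_{u,n}$ to $\bB^L_n,\Ss^L_{u,n},\Ss^L_{\ell,n}$, while $Sh$ takes them to $\bB^E_n,\Ss^E_{\ell,n},\Ss^E_{u,n}$. On slopes they act by $z\mapsto[6;z-6]$, which decreases for $z>6$, and by $z\mapsto6-1/z=[5;1,z-1]$, which increases. This gives positivity, coprimality, the continued fractions, and the position of the centers and their limits relative to $a_B$. Monotonicity follows from \eqref{eq:det}.

Finally, the centers in $\Ss_u$ are at most $t+5$, $7$ and $6$ in the families $U$, $L$ and $E$. These bounds are at most $t^2-3$, except in the family $U$ when $t=3$.
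\end{proof}

The classes $(1,1,1,1)$ and $(2,0,5,1)$ are realized, because an effective divisor of degree less than $3$ cannot contain $N$. Each $\bB^U_n$ is adjacent to the first of them, and each $\bB^L_n$ and $\bB^E_n$ is adjacent to the second. So by Proposition~\ref{prop:adj}, $\bB$ is realized by a curve $B$. By Lemmas~\ref{lem:chi} and~\ref{lem:centers}, every step is adjacent to $\bB$. Applying Proposition~\ref{prop:adj} again, we conclude that {\it $\bB$ and all the steps are perfect}.

\subsection{The steps are live}\label{ss:live}

Let $\la>2$ be the larger root of $\la+\la^{-1}=t$, and put
\[
\bX_k:=\bE_{k+1}-\la^{-1}\bE_k=:(D,M,P,Q).
\]
By \eqref{eq:recur}, $\bX_{k+1}=\la\bX_k$, so the ratios of $D,M,P,Q$ do not depend on $k$. Similarly, $\bE_{k+1}-\la\bE_k$ is multiplied by $\la^{-1}$ at each stage, so that $(\la-\la^{-1})\bE_k-\bX_k\to0$. Hence $Q>0$ and $P/Q=\al$.

By Lemma~\ref{lem:chi}, $\chi(\bX_k,\bB)=0$ and $\chi(\bX_k,\bX_k)=-1+t\la^{-1}-\la^{-2}=0$. Thus
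\[
3D-M=P+Q,\qquad D^2-M^2=PQ,
\]
and in particular $D>|M|$. We define $b:=M/D=\lim m_k/d_k$. Then $(z,b)=(\al,b)$ satisfies \eqref{eq:acc}, and $V_b(\al)=D/Q$. The identity $\chi(\bX_k,\bB)=0$ becomes
\begin{equation}\label{eq:end}
(d_B-m_Bb)(1+\al)=(3-b)\min(p_B,q_B\al).
\end{equation}
Since $\al$ is irrational, so is $b$.

Put $\tau:=d_B-3m_B=\pm t$. The real divisor
\[
\Delta:=xN+yB,\qquad x:=\frac{bd_B-m_B}{\tau},\quad y:=\frac{1-3b}{\tau},
\]
has class $L-bE_0$. If $(d,m,p,q)$ is either a step or $\bX_k$, its two linear relations give
\begin{equation}\label{eq:key}
d-mb=x(p+q)+y\min(pq_B,qp_B)=q\,v_{p/q}(\Delta).
\end{equation}

\begin{lemm}\label{lem:pos}
Both $x$ and $y$ are positive. Hence $b$ lies strictly between $1/3$ and $m_B/d_B$, so that $0<b<1$ and $\acc(b)=\al$.
\end{lemm}

\begin{proof}
The linear function $(d-3m)\,\tau/t$ takes the value $2$ on $\bE_{-1}$ and the value $t\pm2\ge1$ on $\bE_0$. Since $\la>2$, it is positive on $\bX_{-1}$. Thus $y>0$.

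Applied to $\bX_k$, \eqref{eq:key} gives $v_\al(\Delta)=P/D$. Therefore
\[
x\langle N,N\rangle_\al+y\langle N,B\rangle_\al=\langle\Delta,N\rangle_\al=3-b-\frac{P+Q}{D}=0.
\]
Here $\langle N,B\rangle_\al>0$ by \eqref{eq:NB}, while $\langle N,N\rangle_\al=-(1-3b)^2/(1-b^2)<0$ by \eqref{eq:acc}. So $x>0$.
\end{proof}

\begin{prop}\label{prop:live}
For this value of $b$, every step is live at its center.
\end{prop}

\begin{proof}
Let $\bE=\bE_k=(d,m,p,q)$ be a step with center $a$, let $(D,M,P,Q)=\bX_k$, and put $\rho:=\mu_{\bE,b}(a)=p/(d-mb)$. By \eqref{eq:key} we have $\rho\,v_a(\Delta)=a$. So to apply Proposition~\ref{prop:upper} we need only check \eqref{eq:test} for $C=N$ and $C=B$. The difference of its two sides has the sign of
\[
\delta(C):=p\,D\,(\Delta\cdot C)-v_a(C)\,(dD-mM).
\]
We have $D\,(\Delta\cdot N)=P+Q$ and $v_a(N)=1+a$. The other terms are given by $\chi(\bX_k,\bB)=0$, by $\chi(\bE_k,\bX_k)=\la^{-1}$, and by \eqref{eq:det}. Substituting them and using $t-\la^{-1}=\la$, we obtain the last two columns of the following table.
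\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c||c|c}
&D\,(\Delta\cdot B)&v_a(B)&dD-mM&qP-pQ&\delta(B)&\delta(N)\\ \hline
\Ss_\ell&q_BP&q_Ba&pQ+\la^{-1}&t&q_Ba\la&a\la-\la^{-1}\\
\Ss_u&p_BQ&p_B&qP+\la^{-1}&-t&p_B\la&\la-a\la^{-1}
\end{array}
\]
Three of these four entries are obviously positive. The fourth is positive when $a<\la^2$. Since $\la^2=t^2-2-\la^{-2}>t^2-3$, Lemma~\ref{lem:centers} shows that this holds in every $\Ss_u$ except $\Ss^U_{u,0}$. Leaving that sequence aside, we get $c_{H_b}(a)=\rho$. Adding the two strict inequalities \eqref{eq:test} with weights $x$ and $y$ gives $\rho(1-b^2)>a/\rho$, that is, $\rho>V_b(a)$. So $\bE$ is live.

\medskip
It remains to consider $\Ss^U_{u,0}$, where we adapt the argument of \cite[\S3.2]{BHM}. Here $b=3/(7-\sqrt5)\in(5/8,2/3)$. Because $M=bD$ for all $k$, we have
\[
0<m_k-bd_k=(3-4b)\la^{-k}<\tfrac12\la^{-k}.
\]
In particular $\rho>V_b(a)$, by the equality case of \eqref{eq:CS}. The numbers $s_k:=2m_k-d_k$ have $s_{-1}=s_0=2$. So $s_{k+1}-\la s_k=\la^{-k-1}(2-2\la)<0$, and $s_k\le2\la^k$ for $k\ge0$. Hence $(m-bd)(2m-d)<1$, which gives
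\begin{equation}\label{eq:half}
pq(2-b)-(2d-m)(d-mb)=2-b-(m-bd)(2m-d)>0.
\end{equation}

Suppose that an exceptional class $\bE'=(d',m';\bbm')$ has $\mu_{\bE',b}(a)>\rho$, and put $r:=m'/d'$. Since $\bE\cdot\bE'\ge0$ by (B),
\[
\frac{pq}{d-mb}<q\,\mu_{\bE',b}(a)\le\frac{d-mr}{1-br}.
\]
The right side decreases in $r$ because $m>bd$, and at $r=1/2$ it is less than the left side by \eqref{eq:half}. Thus $2m'\le d'-1$. Using \eqref{eq:CS}, we find
\[
\tfrac12+\tfrac18d'<d'b-m'<\sqrt{1-b^2}<\tfrac78.
\]
So $d'\le2$ and $m'=0$. But then $\mu_{\bE',b}(a)\le(3d'-1)/d'\le5/2<\sqrt7<V_b(a)$, a contradiction.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:block} and~\ref{thm:stair}}\label{ss:block}

By Lemma~\ref{lem:pos}, the parameters $b$ of $\Ss_\ell$ and $\Ss_u$ lie on the same side of $1/3$ as $m_B/d_B$, and $\acc$ takes them to $\al_\ell$ and $\al_u$. So they are the two endpoints of $J_\bB$.

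\begin{proof}[Proof of Theorem~\ref{thm:stair}]
The steps are perfect by \S\ref{ss:steps} and live by Proposition~\ref{prop:live}. As $b$ is irrational, Lemma~\ref{lem:corner} gives the formula in (i). Part (ii) is contained in Lemma~\ref{lem:centers} and the definition of $b$. For (iii), substitute $m_k=3d_k-p_k-q_k$ in the adjacency relation, and iterate \eqref{eq:recur}, noting that $t^2-2=\si+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:block}]
We saw in \S\ref{ss:steps} that $\bB$ is perfect and that $\al_\ell<a_B<\al_u$. An endpoint $b$ of $J_\bB$ is unobstructed, since by continuity
\[
c_{H_b}(\al)=\lim_k\frac{p_k}{d_k-m_kb}=\frac{P}{D-Mb}=\frac DQ=V_b(\al).
\]

Now let $b$ be any parameter on the same side of $1/3$ as $m_B/d_B$, and put $z:=\acc(b)$ and $V:=V_b(z)$. By \eqref{eq:acc}, $V(3-b)=1+z$ and $V|1-3b|=\sqrt{z^2-6z+1}$. Since $8(d_B-m_Bb)=(p_B+q_B)(3-b)-t|1-3b|$, we obtain
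\[
8\bigl(\min(p_B,q_Bz)-V(d_B-m_Bb)\bigr)=8\min(p_B,q_Bz)-(p_B+q_B)(1+z)+t\sqrt{z^2-6z+1}.
\]
The right side is a strictly concave function of $z\ge3+2\sqrt2$. By \eqref{eq:end} it vanishes at $\al_\ell$ and $\al_u$, so it is positive between them. Lemma~\ref{lem:corner}(i) now shows that $\bB$ blocks every $b\in J_\bB$. This proves (i).

For (ii), observe that in the family $U$
\[
\al_{\ell,n}<\al_{u,n}=[2n+7;2n+5,\dots]<[2n+7;2n+3,\dots]=\al_{\ell,n+1}.
\]
So the intervals $(\al_\ell,\al_u)$ of type $U$ are disjoint and increase to $\infty$. Applying $\Psi$ and $Sh$, we see that those of type $L$ decrease to $6$ and those of type $E$ increase to $6$. Since $\acc(1/5)=6$, the claims follow from the monotonicity of $\acc$ on each side of $1/3$.

For (iii), read off $M/D$ and $P/Q$ from $\bX_{-1}$, which in the two cases equals
\[
(n+2,\,n+1,\,2n+4,\,1)-\la^{-1}(1,1,1,1),\qquad (n+4,\,n+3,\,2n+8,\,1)+\la^{-1}(2,0,5,1),
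\]
where $2\la^{-1}=2n+3-\sqrt\si$.
\end{proof}

\begin{rmk}
Two further statements of \cite{BHM} follow at once.

(i) Apart from $\al_{\ell,0}$, the limit points of type $U$ exceed $7$. So the corresponding limit points of types $L$ and $E$ lie in $(6,7)$ and $(35/6,6)$. Since $\acc(5/11)=6$ and $\acc(19/61)=35/6$, the corresponding parameters of types $U$ and $E$ lie in $(5/11,1)$ and $(1/5,19/61)$.

(ii) At an endpoint $b$ of $J_\bB$, the lower bound $\min(p_B,q_Bz)/(d_B-m_Bb)$ for $c_{H_b}(z)$ is attained at $z=\al$. Since $c_{H_b}(z)$ is nondecreasing and, by scaling, $c_{H_b}(z)/z$ is nonincreasing, it is attained for all $z$ between $\al$ and $a_B$. So there is no second staircase on that side of $\al$. \er
\end{rmk}

\subsection{The parameter $b=1/5$}\label{ss:15}

Here we apply Proposition~\ref{prop:upper} at a different point $o$, with a divisor that has only one component. It is a perturbation of the classical quintic with an $A_{12}$ singularity.

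\begin{lemm}\label{lem:quintic}
There are an irreducible plane quintic $C$, a point $o\in C$, and coordinates at $o$, such that $v_z(C)=z+6$ for $6\le z\le7$.
\end{lemm}

\begin{proof}
In affine coordinates $(\xi,\zeta)$ put $u:=\zeta-\xi^2$, and let $C$ be defined by
\[
f:=u^2-2\xi\zeta^2u+\zeta^5-\zeta u^2=(u-\xi\zeta^2)^2+\zeta^4u-\zeta u^2.
\]
Let $o$ be the origin, with local coordinates $\xi$ and $\eta:=u-\xi\zeta^2-\xi^6$. Write $O(r)$ for a series with $v_6\ge r$. Then $\zeta=\xi^2+O(3)$ and $u=\xi^5+O(6)$, so
\[
f=(\eta+\xi^6)^2-\xi^{12}+O(13)=\eta(\eta+2\xi^6)+O(13).
\]
This gives the formula for $v_z(C)$.

It also shows that $C$ has exactly two branches at $o$. Each is the graph of a function $\eta(\xi)$ vanishing to order at least $6$, and so meets the conic $u=0$ with multiplicity $5$. By B\'ezout's theorem the conic meets $C$ nowhere else. Any component of $C$ has positive even intersection number with the conic, and must therefore contain both branches. Hence $C$ is irreducible.
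\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:15}]
Let $H$ be the blowup of $\CP^2$ at a smooth point of $C$. The proper transform of $C$ has class $5L-E_0$, and we take $\Delta$ to be one fifth of it. For rational $z\in[6,7]$ put $\rho:=5(z+6)/24$. Then
\[
\rho\,\Delta\cdot C=z+6=v_z(C),\qquad\rho\,v_z(\Delta)=\frac{(z+6)^2}{24}\ge z.
\]
By Proposition~\ref{prop:upper} and continuity, $c_{H_{1/5}}(z)\le5(z+6)/24$ on $[6,7]$. By monotonicity, $c_{H_{1/5}}(z)\le5/2$ on $[5,6]$. These bounds are attained by the obstructions from $(5,1;2^{\times6},1)$ and $(2,0;1^{\times5})$, which are among the classical exceptional classes in blowups of $\CP^2$ at no more than eight points. Thus $c_{H_{1/5}}$ has only one nonsmooth point in $(5,7)$, whereas a staircase would have to accumulate at $6$.
\end{proof}

\end{document}
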